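\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Partial fractions and the growth of Regge trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a unitary, crossing symmetric, polynomially bounded tree
amplitude, the largest spin exchanged below squared mass $S$ is either bounded
or at least $cS^{0.802}$. We also show that linear trajectories force a finite
critical dimension, and give a rigorous form of the asymptotic uniqueness of
the Veneziano amplitude.
\end{abstract}

\maketitle

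\section{Introduction}

The amplitudes of Veneziano \cite{v} and of Virasoro and Shapiro \cite{vi,sh}
are symmetric meromorphic functions of the Mandelstam variables. At a pole
$s=s_n$ the residue is a polynomial $R_n(t)$, whose degree is the largest spin
of a particle with squared mass $s_n$. In both cases the leading Regge trajectory
$$j(S)=\max\{\deg R_n:\ s_n\leq S\}$$
grows linearly, as for a rotating string. Saha and Sinha \cite{ss} expanded these
amplitudes in series that resemble sums of Feynman diagrams, and Rosengren
\cite{r} derived the series from symmetric partial fractions. A basic question
in the subject is the converse one. If an infinite sum of particle exchanges is
unitary and crossing symmetric, must it look like a string?

Caron-Huot, Komargodski, Sever and Zhiboedov \cite{cksz} argued that it must.
They concluded that $j(S)$ is asymptotically linear and that, for large $s,t>0$,
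\begin{equation}\label{ven}
\log A(s,t)\sim\alpha'\big((s+t)\log(s+t)-s\log s-t\log t\big).
\end{equation}
As they point out, parts of the argument are heuristic. It assumes a scaling
limit that matches the Regge limit, and it restricts the location of the zeros.
Deformations with other asymptotics have since been found \cite{hz}.

Much less is known without such assumptions. Let
$$M_J=\min\{s_n:\ \deg R_n\geq J\}.$$
Berman \cite{b} proved that $M_J$ grows at most exponentially. This was very
recently improved to concavity of the mass $\sqrt{M_J}$ in the spin
\cite{lin,dual,hlt}, which gives $j(S)\geq cS^{1/2}$. The paper \cite{lin} also
contains an asymptotic bound, which excludes saturation of the concavity bound
at all spins. We have not been able to compare its precise form with
\eqref{main} below.

Our main result applies to amplitudes with poles in two channels (open strings,
mesons) or three channels (closed strings, glueballs), with any external mass
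and any number of subtractions. The standard assumptions are listed in
Definition~\ref{def}. They include no regularity of the spectrum, no Regge poles
and no scaling limit.

\begin{theorem}\label{mt}
If an amplitude exchanges particles of unbounded spin, then there is $c>0$ such
that, for all large $S$,
\begin{equation}\label{main}
j(S)\geq cS^\kappa,\qquad \kappa=\frac1{\sqrt2\,\log(1+\sqrt2)}=0.8022\ldots.
\end{equation}
If the amplitude is unitary in every space-time dimension, then $\kappa$ can be
replaced by $4/(3\log 3)=1.2136\ldots$.
\end{theorem}

Thus the mass needed to reach spin $J$ is $O(J^{0.6233})$, to be compared with
$J^{1/2}$ for strings. A single particle whose spin exceeds the Regge growth of
the amplitude is enough to make the spins unbounded, see \S\ref{subs}.

Since the second exponent exceeds $1$, the existence of a critical dimension,
familiar from the values $10$ and $26$, is a general phenomenon.

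\begin{corollary}
An amplitude with unbounded spins and $j(S)=O(S)$ violates unitarity in all
sufficiently high dimensions.
\end{corollary}

Eckner, Figueroa and Tourkine \cite{eft} showed that finitely many trajectories
cannot produce Regge pole behaviour, and argued that such amplitudes should not
exist at all. Corollary \ref{inf} confirms this for trajectories with regular
asymptotics.

We do not know whether \eqref{main} holds with $\kappa=1$, and we do not claim
that our exponent is optimal. We do obtain the exponent $1$ in the two-channel
setting of \cite{cksz}. Theorem \ref{lt} shows that if the residues have a
scaling limit whose zeros avoid two specific curves, then the trajectory is at
least linear. If the zeros lie in the disc $|\cos\theta|\leq1$, where $\theta$
is the scattering angle, it gives \eqref{ven} for the residues. No matching with
the Regge limit is assumed.

The proof of Theorem \ref{mt} uses the curves on which the product of the
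Mandelstam variables is constant, which are among those underlying the
expansions in \cite{r,ss}. Summing residues along them gives a two-term sum rule.
Such rules are known as null constraints \cite{cv,twz}, and their relation to
symmetric dispersion relations goes back to \cite{sz}. We combine the sum rule
with the logarithmic convexity of the residues at imaginary angles, which was
also used in \cite{cksz}. The outcome is a differential inequality for an entire
function.

\section{Sum rules for symmetric amplitudes}

We begin with an example. A limit case of \cite[Cor.\ 3.1]{r} is
$$\frac1{st}-\frac{\Gamma(-s)\Gamma(-t)}{\Gamma(1-s-t)}
=\sum_{n=1}^\infty R_n\Big(\frac{st}n\Big)
\Big(\frac1{n-s}+\frac1{n-t}-\frac1n\Big),$$
where $R_n(t)=(t+1)\dotsm(t+n-1)/n!$. In terms of $x=s+t$ and $w=st$, the last
factor is $(1-w/n^2)/(n+w/n-x)$. For fixed $w$ we thus have a partial fraction
in $x$, with numerators $R_n(w/n)(1-w/n^2)$. We will see that every positive
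power of $w$ cancels in the sum of these numerators. For the first power, this
is Euler's identity
$$\sum_{n>m\geq1}\frac1{n^2m}=\sum_{n\geq1}\frac1{n^3}.$$

For the general case, fix $r\in\{2,3\}$ and a real number $\sigma$ (four times
the squared external mass), and let $s+t+u=\sigma$. We write
\begin{align*}
v&=s,& P(t)&=t &&(r=2),\\
v&=-su=s(s+t-\sigma),& P(t)&=t(t-\sigma) &&(r=3).
\end{align*}
The values of $v$ and $\partial v/\partial s$ at $s=s_n$ are denoted $v_n(t)$
and $\dot v_n(t)$. Chebyshev polynomials are defined by
$T_J(\cos\theta)=\cos J\theta$, and $[w^q]f$ is the coefficient of $w^q$ in $f$.
The letters $c$ and $C$ stand for positive constants that may change from line
to line.

\begin{definition}\label{def}
Let $\max(0,\sigma)<s_1<s_2<\dotsb$ tend to infinity. An \emph{amplitude} is a
meromorphic function $A(s,t)$ on $\mathbb C^2$ with the following properties.
\begin{enumerate}[(i)]
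\item It is symmetric in $s,t$ if $r=2$, and in $s,t,u$ if $r=3$.
\item Its only poles are simple poles on the lines $s=s_n$ and their images
under the symmetry. On $s=s_n$, the function $(s_n-s)A$ is a finite sum
\begin{equation}\label{res}
R_n(t)=\sum_J c_{n,J}\,T_J\Big(1+\frac{2t}{s_n-\sigma}\Big),\qquad c_{n,J}\geq0.
\end{equation}
\item For some integer $N\geq0$ and some $t_0>0$,
\begin{equation}\label{conv}
\sum_n R_n(t_0)\,s_n^{-(r-1)N-1}<\infty,
\end{equation}
and for small $|t|$ the difference
$$A-\sum_n R_n(t)\,\frac{\dot v_n}{v_n-v}\Big(\frac v{v_n}\Big)^N$$
is a polynomial in $v$ of degree less than $N$.
\end{enumerate}
\end{definition}

Condition (iii) is the fixed-$t$ dispersion relation with $(r-1)N$ subtractions.
When $r=3$, the symmetry allows only even $J$ in \eqref{res}.

Unitarity in dimension $d\geq4$ means that \eqref{res} holds with $T_J$ replaced
by the Gegenbauer polynomial $C_J^{(d-3)/2}$. These polynomials are non-negative
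combinations of Chebyshev polynomials, so (ii) follows from unitarity in any
dimension. On the other hand, $C_J^\lambda(X)/C_J^\lambda(1)\to X^J$ as
$\lambda\to\infty$. Hence, unitarity in arbitrarily high dimensions gives
\eqref{res} with $T_J(X)$ replaced by $X^J$.

Finitely many further poles, such as those of a tachyon or a graviton, cause no
difficulty. Subtracting their symmetrized exchange diagrams only increases $N$.

Since $R_n$ has non-negative Taylor coefficients at $0$, the series in (iii)
converges uniformly for small $t$ and $v$. It follows that
\begin{equation}\label{vp}
[v^p]A=\sum_n R_n(t)\,\frac{\dot v_n(t)}{v_n(t)^{p+1}},\qquad p\geq N.
\end{equation}

Up to sign, the non-constant elementary symmetric functions of the $r$ variables
are
$$x=v+P(t),\qquad w=tv.$$
On the line $s=s_n$ we have $R_n(t)=Q_n(w)$, where
\begin{equation}\label{qn}
Q_n(w)=\sum_l c_{n,(r-1)l}\,T_l\Big(1+\frac{2w}{W_n}\Big),\qquad
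W_n=\frac{s_n(s_n-\sigma)^{r-1}}{(r-1)^2}.
\end{equation}
For $r=3$ this uses $T_{2l}(X)=T_l(2X^2-1)$ and
\begin{equation}\label{sq}
\Big(1+\frac{2t}{s_n-\sigma}\Big)^2=1+\frac w{W_n}.
\end{equation}

\begin{proposition}\label{srp}
Let $e_{n,q}=P'(s_n)[w^q]Q_n\geq0$ and $V_n=s_n^2P'(s_n)$. Then
\begin{equation}\label{sr}
\sum_n e_{n,q+1}=\sum_n\frac{e_{n,q}}{V_n}<\infty,\qquad q\geq N.
\end{equation}
\end{proposition}

\begin{proof}
Evaluating $Q_n$ at $w=t_0v_n(t_0)$ gives
$e_{n,q}\leq C_qR_n(t_0)s_n^{r-2-(r-1)q}$. Both series therefore converge by
\eqref{conv}.

Being symmetric and holomorphic near $s=t=0$, the function $A$ is a convergent
power series in $x$ and $w$. If we put $v=w/t$ and keep $w$ fixed, then
$$\big(v-tP'(t)\big)x^aw^b=-t\frac{\partial}{\partial t}\frac{x^{a+1}w^b}{a+1},$$
which is a Laurent polynomial in $t$ without constant term. Hence,
$(v-tP'(t))A$ contains no monomial $v^qt^q$. For $q>N$, \eqref{vp} turns this
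statement into
$$\sum_n\operatorname*{Res}_{t=0}
\frac{R_n(t)\,\dot v_n\,(v_n-tP'(t))}{(tv_n)^{q+1}}\,dt=0.$$
In each term we change variable to $w=tv_n(t)$, using
$$\dot v_n\,(v_n-tP'(t))\,dt=\Big(P'(s_n)-\frac w{s_n^2}\Big)dw.$$
This is immediate for $r=2$. For $r=3$ it follows from
$v_n-tP'(t)=(s_n-t)(t-u)$, $dw=s_n(t-u)\,dt$ and
$\dot v_n(s_n-t)=s_nP'(s_n)-w/s_n$. We obtain
$\sum_n(e_{n,q}-e_{n,q-1}/V_n)=0$.
\end{proof}

\section{Growth of the leading trajectory}

Both parts of Theorem \ref{mt} are special cases of the following result. We
write $K=N+1$ and $f_n=P'(s_n)Q_n^{(K)}$, and leave out the indices $n$ for which
this derivative vanishes identically. By \eqref{qn}, $f_n(0)>0$ for the others.

\begin{proposition}\label{gp}
Suppose that the spins are unbounded. Let $h\geq1$ be increasing and concave on
$[0,\infty)$, and let $b_n=b\,(1+O(1/s_n))$, where $b$ and $b_n$ are positive. If
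\begin{equation}\label{hyp}
\log\frac{f_n(w)}{f_n(0)}\leq h\Big(\frac{b_nw}{V_n}\Big)\frac{wf_n'(w)}{f_n(w)}
\end{equation}
for all $n$ and all $w>0$, then $j(S)\geq cS^{r/h(b)}$ for large $S$.
\end{proposition}

\begin{proof}
Consider the series with positive coefficients
$$D(w)=\sum_nf_n(w)=\sum_{i=0}^\infty\delta_iw^i,\qquad
\delta_i=\frac{(i+K)!}{i!}\sum_ne_{n,i+K}.$$
By Proposition \ref{srp},
\begin{equation}\label{rec}
\delta_{i+1}=\frac{i+K+1}{i+1}\cdot\frac{(i+K)!}{i!}\sum_n\frac{e_{n,i+K}}{V_n}.
\end{equation}
We will bound $wG'(w)$ from both sides, where $G(w)=\log(D(w)/D(0))$.

Given a large $S$, let $w=S^2P'(S)/(2K+2)$. If $i\geq j(S)$, then only terms with
$s_n>S$ occur in \eqref{rec}, so $\delta_{i+1}w\leq\delta_i/2$. As $S$ is
arbitrary, $D$ is entire. Moreover,
\begin{equation}\label{up}
wG'(w)=\frac{\sum_i i\delta_iw^i}{\sum_i\delta_iw^i}
\leq j(S)+\sum_{m=1}^\infty\frac m{2^m}=j(S)+2.
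\end{equation}
Since $w\geq cS^r$, it remains to prove that $wG'(w)\geq cw^a$ for large $w$,
where $a=1/h(b)$.

Introduce the probability distributions $\pi_n=f_n(w)/D(w)$ and
$\pi_n^0=f_n(0)/D(0)$, and put $\xi_n=w/V_n$. The first factor in \eqref{rec} is
at least $1$. Comparing coefficients gives $\sum_n\xi_nf_n(w)\leq D(w)$, that is,
\begin{equation}\label{mean}
\sum_n\pi_n\xi_n\leq1.
\end{equation}
From $\log y\geq1-1/y$ we get
$$\log\frac{f_n(w)}{f_n(0)}=G+\log\frac{\pi_n}{\pi_n^0}
\geq G+1-\frac{\pi_n^0}{\pi_n}.$$
Together with \eqref{hyp} and $h\geq1$, this yields
\begin{equation}\label{ent}
wG'=\sum_n\pi_n\frac{wf_n'(w)}{f_n(w)}\geq(G+1)\sum_n\frac{\pi_n}{h(b_n\xi_n)}-1.
\end{equation}

By concavity, $0\leq yh'(y)\leq h(y)$, so $1/h(y)$ is Lipschitz as a function of
$\log y$. Using $V_n\leq Cs_n^r$, we find that
$$\frac1{h(b_n\xi_n)}\geq\frac1{h(b\xi_n)}-\frac C{s_n}
\geq\frac1{h(b\xi_n)}-C\Big(\frac{\xi_n}w\Big)^{1/r}.$$
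The right-hand side is convex and decreasing in $\xi_n$. By Jensen's inequality,
\eqref{mean} and \eqref{ent},
$$wG'\geq(G+1)\big(a-Cw^{-1/r}\big)-1.$$

Let $H=G+1-2/a$. For large $w$ we have $H>0$, since $G\to\infty$, and
$$wH'\geq H\big(a-Cw^{-1/r}\big).$$
Integration gives $H\geq cw^a$. The same inequality then gives
$wG'=wH'\geq cw^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
The derivative $T_l'(\cos\theta)=l\sin l\theta/\sin\theta$ is a non-negative
combination of Chebyshev polynomials. If we write $y=w/W_n=\sinh^2(\vartheta/2)$,
it follows from \eqref{qn} that $f_n$ is a non-negative combination of the
functions $\cosh l\vartheta$. Hence, $\log f_n$ is convex in $\vartheta$, and
$$\log\frac{f_n(w)}{f_n(0)}\leq\vartheta\,\frac{d\log f_n}{d\vartheta}
=\vartheta\coth\frac\vartheta2\cdot\frac{wf_n'(w)}{f_n(w)}.$$
This is \eqref{hyp} with $b_n=V_n/W_n$ and
$$h(y)=2\sqrt{1+\frac1y}\,\operatorname{arsinh}\sqrt y
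=2\int_0^1\frac{1+y}{1+(1-\tau^2)y}\,d\tau.$$
The integrand is increasing and concave in $y$, and at least $1$. We have $b=1$
for $r=2$ and $b=8$ for $r=3$. Since
$$h(1)=2\sqrt2\log(1+\sqrt2),\qquad h(8)=3\sqrt2\log(1+\sqrt2),$$
the exponent $r/h(b)$ equals $\kappa$ in both cases.

Now suppose that the amplitude is unitary in arbitrarily high dimensions. Put
$y=2w/W_n$ if $r=2$, and $y=w/W_n$ if $r=3$. Then $Q_n$, and hence $f_n$, is a
non-negative combination of powers of $1+y$; for $r=3$ we use \eqref{sq}. Thus,
$\log f_n$ is convex in $\log(1+y)$, and \eqref{hyp} holds with
$$h(y)=\Big(1+\frac1y\Big)\log(1+y)=\int_0^1\frac{1+y}{1+\tau y}\,d\tau.$$
This time $b=2$ for $r=2$ and $b=8$ for $r=3$. In both cases
$r/h(b)=4/(3\log3)$.
\end{proof}

\section{Subleading trajectories}\label{subs}

The leading trajectory also governs the growth of the residues at fixed $t$.
This is a familiar principle of Regge theory, closely related to the concavity
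results mentioned above. We prove the version that we need.

\begin{proposition}\label{abs}
Let $J=(r-1)p$ with $p\geq N$, and suppose that some residue has degree at least
$J$. Then $\sum_nR_n(t)s_n^{-J-1}$ converges for $0\leq t<M_J$ and diverges for
$t>M_J$.
\end{proposition}

\begin{proof}
Fix $T>M_J$ and let $g_n=\dot v_n/v_n^{p+1}$, so that $g_n(0)$ is comparable to
$s_n^{-J-1}$. Choose $n_0$ so that $|g_n(t)/g_n(0)-1|\leq1/2$ for $|t|\leq2T$ and
$n\geq n_0$. By (i) and (ii), the function
$$A-\sum_{n<n_0}\frac{R_n(t)\,\dot v_n}{v_n-v}
-\sum_{s_n\leq T}\frac{Q_n(s_nv)}{s_n-t}$$
is holomorphic in $(v,t)$ near the set $v=0$, $|t|\leq T$. We take the coefficient
of $v^p$, noting that $[w^p]Q_n\neq0$ exactly when $\deg R_n\geq J$. By
\eqref{vp}, the Taylor series
$$\sum_qB_qt^q=\sum_{n\geq n_0}R_n(t)g_n(t)$$
has radius of convergence $M_J$.

Let $E_q=\sum_{n\geq n_0}g_n(0)[t^q]R_n\geq0$. Cauchy's estimates give
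$|B_q-E_q|\leq\frac12\sum_{i\geq1}(2T)^{-i}E_{q-i}$. For $0\leq t\leq T$ and any
$m$, it follows that
$$\frac12\sum_{q\leq m}E_qt^q\leq\sum_{q\leq m}|B_q|t^q
\leq\frac32\sum_{q\leq m}E_qt^q.$$
Since $\sum_qE_qt^q=\sum_{n\geq n_0}R_n(t)g_n(0)$ and $T$ is arbitrary, the
result follows.
\end{proof}

If the spins are bounded, then $R_n(t)\leq C_tR_n(0)$, and the series converges
for all $t$. Hence, one residue of degree at least $(r-1)N$ forces unbounded
spins, as was observed in \cite{cksz}. For instance, under a twice subtracted
dispersion relation, Theorem \ref{mt} applies as soon as some $R_n$ has degree at
least $2$.

\begin{corollary}\label{inf}
Suppose that the spins are unbounded. As $n\to\infty$, the numbers
\begin{equation}\label{rat}
\frac J{\sqrt{s_n}\,\log s_n},\qquad c_{n,J}>0,
\end{equation}
have arbitrarily large finite limit points. In particular, the spectrum is not a
finite union of trajectories along each of which \eqref{rat} has a limit in
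$[0,\infty]$.
\end{corollary}

\begin{proof}
Suppose that all finite limit points are less than $B$. Take a large $t$, distinct
from all $s_n$. By Proposition \ref{abs}, the series $\sum_nR_n(t)s_n^{-j(t)-1}$
diverges. We insert \eqref{res} in the form
$$R_n(t)=\sum_Jc_{n,J}\cosh J\vartheta_n(t),\qquad
\vartheta_n(t)\sim2\sqrt{t/s_n}\quad(n\to\infty).$$
If \eqref{rat} is at most $B$ and $n$ is large, then
$\cosh J\vartheta_n(t)\leq s_n^{3B\sqrt t}$. These terms have a finite sum by
\eqref{conv}, since Theorem \ref{mt} gives $j(t)\geq(r-1)N+3B\sqrt t$.

Along the remaining terms, \eqref{rat} tends to infinity. The quotient
$\cosh J\vartheta_n(t)/\cosh J\vartheta_n(2t)$ then decays faster than any power
of $s_n$. As $M_J\to\infty$, Proposition \ref{abs} shows that
$\sum_nR_n(2t)s_n^{-m}<\infty$ for some $m$. So these terms also have a finite
sum, a contradiction.
\end{proof}

\section{Linear trajectories for open string amplitudes}

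In this section $r=2$, and we assume that the residues have a scaling limit. As
in \cite{cksz}, nearby poles may first be grouped together. Fix $k>0$ and a
sequence $0=\tau_0<\tau_1<\dotsb$ with $\tau_{i+1}/\tau_i\to1$ and
$\log i=o(\tau_i^k)$. Put
$$\Psi_i(z)=\sum_{\tau_{i-1}<s_n\leq\tau_i}R_n(s_nz),\qquad
U_i(z)=\tau_i^{-k}\log|\Psi_i(z)|.$$
We assume that $j(S)=O(S^k)$ and that $U_i$ converges in
$L^1_{\mathrm{loc}}(\mathbb C)$ to a non-constant subharmonic function $U$. The
measure $\mu=\Delta U/2\pi$ is the limit distribution of the zeros. It is
non-zero by \eqref{cau} below, so $j(S)$ is comparable to $S^k$. Let $Z$ be the
support of $\mu$, and let $\mathcal D$ be the disc $|1+2z|\leq1$.

\begin{theorem}\label{lt}
Under these assumptions, the following hold.
\begin{enumerate}[\rm(a)]
\item If $Z$ meets neither the half-line $z>0$ nor the arc $|z|=1$, $z\neq-1$,
then $k\geq1$.
\item If $Z\subseteq\mathcal D\cup(-\infty,0]$, then $k=1$.
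\item If $Z\subseteq\mathcal D$, then, with $\alpha'=\mu(\mathbb C)$,
$$U(z)=\alpha'\big((1+z)\log(1+z)-z\log z\big),\qquad z>0.$$
\end{enumerate}
\end{theorem}

Part (c) is the conclusion \eqref{ven} of \cite{cksz}, with $z=t/s$.

\begin{proof}
The hypothesis of (a) holds in all three cases. For $\rho>0$, let
$\varphi(\rho)=\max_{|z|\leq\rho}U(z)$. This function is unbounded and convex in
$\log\rho$. Since $\Psi_i$ has non-negative coefficients, $U_i(z)\leq U_i(\rho)$
for $|z|\leq\rho$, and therefore $\varphi(\rho)\leq\liminf U_i(\rho)$. On the
other hand, $\limsup U_i\leq U$ at every point \cite[Thm.\ 4.1.9]{h}. Thus,
$$\lim_{i\to\infty}U_i(z)=U(z)=\varphi(z),\qquad z>0.$$
The bound on the degrees gives $\varphi(z)=O(\log z)$ as $z\to\infty$. A
subharmonic function of logarithmic growth has finite Riesz measure and is, up to
a constant, the normalized logarithmic potential of that measure. Consequently,
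$\varphi$ continues analytically along the half-line and the arc in (a), with
$\Re\varphi=U$ and
\begin{equation}\label{cau}
\varphi'(z)=\int\frac{d\mu(\zeta)}{z-\zeta}.
\end{equation}

Write $1+2z=\cosh\vartheta$. By \eqref{res}, locally uniformly in $z$,
$$U_i(z)\leq U_i(0)+C|\Re\vartheta|+o(1).$$
Taking $z=1$ and using $U_i(0)\leq U_i(\rho)$, we see that $\varphi$ is bounded
below. Since $\Psi_i(0)=O(\tau_i^{N+1})$ by \eqref{conv}, we also obtain
\begin{equation}\label{ub}
U(z)\leq C|\Re\vartheta|.
\end{equation}
We show in the Appendix that crossing symmetry survives the limit, in the form
\begin{equation}\label{fe}
\varphi(z)=z^k\varphi(1/z).
\end{equation}
In particular, for small $z>0$,
\begin{equation}\label{small}
z^k\leq\varphi(z)\leq Cz^k\log(1/z).
\end{equation}

To prove (a), suppose that $k<1$. By \eqref{small}, $U$ is not harmonic near $0$,
so $\mu$ gives positive mass to the open unit disc. Integrate \eqref{cau} along
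the arc from $e^{-i\omega}$ to $e^{i\omega}$ and let $\omega\to\pi$. The increment
of $\arg(z-\zeta)$ is uniformly bounded. It tends to $2\pi$, $\pi$ or $0$
according as $|\zeta|<1$, $\zeta=-1$ or $|\zeta|>1$. Hence,
$$\lim_{\omega\to\pi}\Im\varphi(e^{i\omega})\geq\pi\mu(\{|\zeta|<1\})>0.$$
By \eqref{fe}, the number $e^{-ik\omega/2}\varphi(e^{i\omega})$ is real, so
$$U(e^{i\omega})=\cot\frac{k\omega}2\cdot\Im\varphi(e^{i\omega}).$$
As $k<1$, this has a positive limit when $\omega\to\pi$. That contradicts
\eqref{ub}, since $\Re\vartheta\to0$ as $z\to-1$.

In case (b), $\Re(z-\zeta)^{-1}\geq(2+|\zeta|)^{-1}$ for $\zeta\in Z$ and
$0<z\leq1$. By \eqref{cau}, $\varphi(z)\geq cz$ on this interval. Then
\eqref{small} gives $k\leq1$.

In case (c), $g(z)=\varphi''(z)=-\int(z-\zeta)^{-2}\,d\mu(\zeta)$ is holomorphic
outside $\mathcal D$ and equals $-\alpha'z^{-2}+O(z^{-3})$ at infinity.
Differentiating \eqref{fe} twice gives $g(z)=z^{-3}g(1/z)$. This continues $g$ to
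the half-plane $\Re z>-1$, with a simple pole of residue $-\alpha'$ at $0$.

The only remaining singularity is $-1$. Near that point, one of $z$ and $1/z$ is
at distance at least $c|z+1|^2$ from $\mathcal D$, so the singularity is at most
a pole. Approaching along $z<-1$ shows that its order is at most $2$. The function
$g(z)+\alpha'/(z(1+z))$ has no other pole and is $O(z^{-3})$ at infinity, so it
vanishes. We integrate twice, and fix the constants by \eqref{small} and the
logarithmic growth of $\varphi$.
\end{proof}

\section*{Appendix. Crossing symmetry in the scaling limit}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Equation \eqref{fe} is the crossing equation of \cite[\S3.2]{cksz}. We derive it
from the symmetry of the Taylor coefficients $a_{pq}=[s^pt^q]A$. By \eqref{vp},
\begin{equation}\label{apq}
a_{qp}=a_{pq}=\sum_ns_n^{-p-q-1}\,[z^q]R_n(s_nz),\qquad p\geq N.
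\end{equation}

We first estimate the coefficients of $\Psi_i$. As a function of $\log z$,
$\varphi$ is analytic, increasing, convex and bounded below, but not constant.
Hence, $y=z\varphi'(z)$ increases strictly from $0$ to a finite limit $y_+$. Let
$$\psi(y)=\inf_{z>0}\big(\varphi(z)-y\log z\big).$$
For $0<y<y_+$, the infimum is attained where $y=z\varphi'(z)$, and
$\psi'(y)=-\log z$. For $y>y_+$ we have $\psi(y)=-\infty$. Since
$[z^q]\Psi_i\leq\rho^{-q}\Psi_i(\rho)$ for all $\rho>0$,
\begin{equation}\label{ld}
\limsup\tau_i^{-k}\log[z^{q_i}]\Psi_i\leq\psi(y)\qquad\text{if }q_i/\tau_i^k\to y,
\end{equation}
and the same holds along subsequences.

For $0<y<y_+$, equality is attained by a suitable sequence. Indeed, let
$y=z\varphi'(z)$ and let $q_i$ index the largest of the $O(\tau_i^k)$ terms of
$\Psi_i(z)$. By \eqref{ld}, each limit point $y'$ of $q_i/\tau_i^k$ satisfies
$\psi(y')+y'\log z\geq\varphi(z)$. This forces $y'=y$, with equality in \eqref{ld}.

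Next, we show that only poles with $s_n^k$ of order $p+q$ matter in \eqref{apq}.
We have $a_{p+1,q}\leq a_{pq}/M_q$, where $M_q\geq cq^{1/k}$. By symmetry,
$a_{q+1,q+1}\leq a_{qq}/(M_qM_{q+1})$. Iterating these inequalities gives
$$a_{pq}\leq\big(C\min(p,q)^{-1/k}\big)^{p+q},\qquad p,q>N.$$
Let $L=p+q\to\infty$ with $q/L\to\beta\in(0,1)$, and put $m=\lfloor p/2\rfloor$.
The terms of \eqref{apq} with $s_n^k<c_\beta L$ vanish. Those with $s_n^k\geq BL$
sum to at most
\begin{equation}\label{tail}
(BL)^{-m/k}a_{p-m,q}\leq L^{-L/k}\,C_\beta^L\,B^{-m/k}.
\end{equation}
The other terms fall into $e^{o(L)}$ groups. By \eqref{ld}, a group with
$q/\tau_i^k\to y$ contributes at most $L^{-L/k}e^{LF(\beta,y)+o(L)}$, where
$$F(\beta,y)=\frac{\beta\,\psi(y)}y+\frac1k\log\frac y\beta.$$
For $0<y<y_+$ this is attained, by taking $q=q_i$ as above and
$L=\lfloor q_i/\beta\rfloor$. Comparison with \eqref{tail} shows that
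$F(\beta,y)\to-\infty$ as $y\to0$. Since also $\psi'(y)\to-\infty$ as $y\to y_+$,
the maximum $f(\beta)=\max_yF(\beta,y)$ is attained in $(0,y_+)$.

Letting $B\to\infty$, we conclude that $f(\beta)$ is the largest limit of
$L^{-1}\log(L^{L/k}a_{pq})$ along sequences with $q/L\to\beta$. The symmetry
$a_{pq}=a_{qp}$ therefore gives
\begin{equation}\label{fs}
f(\beta)=f(1-\beta).
\end{equation}

The function $f(\beta)+k^{-1}\log\beta$ is a maximum of affine functions, so $f$
is differentiable outside a countable set. At a point of differentiability, let
$y=z\varphi'(z)$ be a maximizer. The equation $\partial F/\partial y=0$ reads
$y=k\beta\varphi(z)$, and it follows that
$$f'(\beta)=-\log z,\qquad f(\beta)=\frac{1+\log(k\varphi(z))}k-\beta\log z.$$
By \eqref{fs} and the first formula, replacing $\beta$ by $1-\beta$ replaces $z$
by $1/z$. The second formula then gives \eqref{fe} at the point $z$. Since
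$\beta=z\varphi'(z)/(k\varphi(z))$ is determined by $z$, there are uncountably
many such points. As $\varphi$ is analytic, \eqref{fe} holds identically.

\end{document}
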